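\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\def\p{\partial}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\na{\nabla}
\def\g{\gamma}
\def\la{\lambda}
\def\dl{\delta}
\DeclareMathOperator{\dv}{div}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the global existence of supersonic nozzle flows with vacuum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip

Xu and Yin proved that a small axially symmetric perturbation of the radial supersonic potential flow in an infinite 3-D conical nozzle stays smooth and reaches vacuum only at infinity. We give a short proof of their theorem. In the time $t=\log r$, suitably scaled velocity components solve a symmetrizable hyperbolic system in which every angular derivative carries the integrable factor $e^{-(\g-1)t}$. Only two terms lack this factor: a damping term, and a quadratic term which the damping absorbs. One unweighted $H^3$ estimate on the cross section then yields the theorem for all adiabatic exponents $1<\g<2$, and for $\g=2$ as well.

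\sect{\S 1. Introduction and main results}

We study the steady irrotational flow of a polytropic gas through an infinite divergent nozzle. In the spherical coordinates $x=(r\cos\theta\sin\vp,\,r\sin\theta\sin\vp,\,r\cos\vp)$, the nozzle and its wall are
$$
\Omega=\{r\ge1,\ 0\le\vp\le\vp_0\},\qquad \Sigma=\{r\ge1,\ \vp=\vp_0\},\qquad 0<\vp_0<\frac\pi2 .
$$
The pressure is $\rho^\g$, so the sound speed $c=c(\rho)$ is given by $c^2=\g\rho^{\g-1}$. The velocity potential $\Phi$ and the density $\rho$ satisfy the continuity equation and Bernoulli's law,
\begin{gather*}
\dv_x(\rho\na_x\Phi)=0,\tag{1.1}\\
\frac12|\na_x\Phi|^2+\frac{c^2}{\g-1}=1.\tag{1.2}
\end{gather*}
For $\rho>0$ these amount to the potential equation $\sum_{i,j}\Phi_{x_i}\Phi_{x_j}\Phi_{x_ix_j}=c^2\Delta_x\Phi$. The wall is impermeable, and the flow is prescribed at the entrance:
\begin{gather*}
\p_\vp\Phi=0\quad\text{on }\Sigma,\tag{1.3}\\
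\Phi=\ve\Phi_0(\vp),\qquad \p_r\Phi=q_0+\ve\Phi_1(\vp)\quad\text{at } r=1.\tag{1.4}
\end{gather*}
Here the speed $q_0$ and the density $\rho_0>0$ are related by (1.2), and $q_0>c(\rho_0)$. The profiles $\Phi_0,\Phi_1\in C_0^\infty[0,\vp_0)$ are smooth axially symmetric functions on the entrance which vanish near its edge. The nozzle and the profiles are fixed throughout. The incoming mass flux is
$$
m_\ve=2\pi\int_0^{\vp_0}\rho_0^\ve(\vp)\big(q_0+\ve\Phi_1(\vp)\big)\sin\vp\,d\vp,
$$
where $\rho_0^\ve$ is the density at $r=1$ determined by (1.2) and (1.4).

\head{Theorem 1.1.} {\it Let $1<\g\le2$. There is $\ve_0=\ve_0(q_0,\rho_0,\g)>0$ such that, for $0<\ve<\ve_0$, problem (1.1)--(1.4) has a global solution $\Phi\in C^\infty(\Omega)$ which is supersonic: $\p_r\Phi>c(\rho)$. For every $C^1$ cross section $\Gamma=\{r=r(\theta,\vp)\}$ of $\Omega$, with outward unit normal $\vec n$, one has $\int_\Gamma\rho\na_x\Phi\cdot\vec n\,dS=m_\ve$. Furthermore,
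\begin{equation*}
C^{-1}r^{-2}\le\rho\le Cr^{-2}\quad\text{in }\Omega.\tag{1.5}
\end{equation*}
In particular, $\rho>0$ everywhere and $\rho\to0$ as $r\to\infty$.}

\head{Remark 1.1.} {\it For $1<\g<2$ this is the main theorem of Xu and Yin \cite[Theorem 1.1]{XY}, who write the same problem in terms of rotation fields. The bound (1.5) also appears in \S 6 of their paper. Theirs is the only earlier proof known to us. The extensions to nonsymmetric data and curved walls that are announced in their remarks are not treated here.}

\head{Remark 1.2.} {\it For global supersonic flows in 2-D divergent nozzles, see Wang and Xin \cite{WX}, Lai \cite{La}, and Qian, Wang and Zhang \cite{QWZ}. Xu and Yin \cite{XY2} have also applied their method to a gas in an expanding ball.}

\head{Remark 1.3.} {\it Several ideas below come from earlier work. That expansion produces global smooth flows goes back to Serre \cite{Se} and Grassin \cite{Gr}. Had\v zi\'c and Jang \cite{HJ} use rescaled unknowns and a logarithmic time for expanding gases. Absorbing quadratic terms by a damping that acts on only some components is a feature of the Fuchsian method \cite{Ol,BOO}, developed there without boundary. The two scaling rates in (1.6) and the wall identity in Lemma 3.3 occur in \cite[\S 6 and (5.49)]{XY}. No result of these papers is assumed. We quote only the local existence theory \cite{Ko} and textbook Sobolev and elliptic estimates.}

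\medskip
We now describe the argument. In \cite{XY}, (1.1) is treated as a wave equation that degenerates at infinity. That proof constructs a multiplier, estimates radial and angular derivatives separately order by order, and isolates the axis by a cutoff. It bounds the nonlinear terms by weighted interpolation inequalities in anisotropic space-time norms. We avoid all these steps by putting the decay into the unknowns. Write the radial and angular parts $u,v$ of the velocity as
\begin{equation*}
u=\hat U+a^2z,\qquad v=aw,\qquad\text{where}\quad a=r^{-(\g-1)}\tag{1.6}
\end{equation*}
and $\hat U$ is the speed of the unperturbed flow. With $t=\log r$, the equation takes the form
$$
\p_tz=a\,(\cdots)+\frac{2-\g}{\sqrt2}|w|^2,\qquad \p_tw=a\na z-(2-\g)w,
$$
and its symmetrizer is smooth and positive up to $a=0$, that is, up to the vacuum. Since $\int_0^\infty a\,dt<\infty$, any term with a factor $a$ can be left to Gronwall's inequality, whatever its sign or structure. All commutators are of this kind. The remaining term $|w|^2$ is absorbed by the damping.

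The radial flow and some standard inequalities are recorded in \S 2. In \S 3 we derive the system for $(z,w)$ and its boundary conditions. The energy estimate is proved in \S 4, and Theorem 1.1 is deduced in \S 5.

\sect{\S 2. Background solution and some preliminaries}

From now on,
$$
\beta=\g-1>0,\qquad \la=1-\beta\ge0,\qquad t=\log r,\qquad a=r^{-\beta}=e^{-\beta t}.
$$
The first lemma says that the radial flow is a smooth function of $a$ on the {\it closed} interval $[0,1]$.

\head{Lemma 2.1.} {\it There are positive functions $\hat U,\hat k\in C^\infty[0,1]$ with $\hat U(0)=\sqrt2$ and
$$
a^2\hat k(a)=\beta\big(1-\tfrac12\hat U(a)^2\big)<\hat U(a)^2\qquad(0\le a\le1),
$$
such that $\hat\Phi(r)=\int_1^r\hat U(s^{-\beta})\,ds$ solves (1.1)--(1.4) with $\ve=0$.}

\head{Proof.} By (1.2), at speed $q$ we have $c^2=\beta(1-q^2/2)$, and so $c^2<q^2$ for $q_0\le q\le\sqrt2$. On this interval the smooth function $N(q)=q^\beta c^2=\g(\rho q)^\beta$ satisfies
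$$
N'(q)=\beta q^{\beta-1}(c^2-q^2)<0,\qquad N(\sqrt2)=0.
$$
Hence $\hat U(a)=N^{-1}\big(a^2N(q_0)\big)$ and $\hat k=N(q_0)\hat U^{-\beta}$ are smooth on $[0,1]$. They satisfy $\hat U(0)=\sqrt2$, $\hat U(1)=q_0$, and $c^2=a^2\hat k$ at speed $\hat U$. For $a=r^{-\beta}$ the relation $N(\hat U)=a^2N(q_0)$ reads $r^2\rho\hat U=\rho_0q_0$, which gives (1.1). \done

We identify each cross section $\{r=\text{const}\}$ with the closure of the disc $D=\{|y|<\sin\vp_0\}$ by $y=(x_1,x_2)/r$. We write $\p_j=\p/\p y_j$ and sum over repeated indices $i,j\in\{1,2\}$. The metric $g$ of the unit sphere is smooth on $\bar D$, including the axis $y=0$. The symbols $\na$, $\dv$, $\Delta$, and the products and lengths of tangent vectors, refer to $g$. A tangent vector $w$ is represented by its covariant components $w_j$, and $w^i=g^{ij}w_j$. The usual norm of $H^s(D)$ is denoted by $\|\cdot\|_s$ and is taken componentwise.

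We shall differentiate the equations only with the three scalar operators
$$
L\in\{1,\ \p_1\Delta,\ \p_2\Delta\}.
$$

\head{Lemma 2.2.} {\it For $f,h\in C^\infty(\bar D)$ and each such $L$,
\begin{equation*}
\|f\|_{C^1(\bar D)}\le C\|f\|_3,\qquad
\|hf\|_3+\|L(h\p_if)-h\p_iLf\|_0\le C\|h\|_3\|f\|_3.\tag{2.1}
\end{equation*}
If $f=0$ on $\p D$, or if $\p_\vp f=0$ on $\p D$, then}
\begin{equation*}
\|f\|_3\le C\sum_L\|Lf\|_0.\tag{2.2}
\end{equation*}

{\bf Proof.} In two dimensions $H^2\subset C^0$ and $H^1\subset L^4$. This gives the first inequality. For the second, we must bound in $L^2$ products $\p^\mu h\,\p^\nu f$ with $|\mu|,|\nu|\le3$ and $|\mu|+|\nu|\le4$. Either one factor has order at most one and is bounded, or both have order two and lie in $L^4$.

Under either boundary condition we have the elliptic estimate $\|f\|_3\le C(\|\Delta f\|_1+\|f\|_0)$; see \cite[Chapter 5, \S 1 and \S 7]{Ta}. Since $\|\Delta f\|_0\le\eta\|f\|_3+C_\eta\|f\|_0$ for every $\eta>0$, (2.2) follows. \done

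\sect{\S 3. Reformulation of the problem (1.1)--(1.4)}

Let $u=\p_r\Phi$ and $v=r^{-1}\na\Phi$. Bernoulli's law gives
\begin{equation*}
c^2=\beta\big(1-\tfrac12u^2-\tfrac12|v|^2\big),\qquad c^2\,d\log\rho=-u\,du-\tfrac12\,d|v|^2.\tag{3.1}
\end{equation*}

We begin with local solvability. Write $\p_0=\p_r$ and $\p\Phi=(\p_0\Phi,\p_1\Phi,\p_2\Phi)$. We use the following special case of Koch's theorem \cite[Theorem 1.1]{Ko}, which is also restated in \cite[Theorem A.1]{AA}.

\begin{quote}
{\it Let $F^0,F^1,F^2$ be smooth functions of $(r,y,\p\Phi)$ on a relatively open set $\mathcal U\subset[1,\infty)\times\bar D\times\mathbb R^3$. Suppose that $A^{\mu\nu}=\p F^\mu/\p(\p_\nu\Phi)$ is symmetric, $A^{00}<0$, and $(A^{ij})$ is positive definite. Consider
$$
\p_0F^0+\p_iF^i=0\ \text{ in }D,\qquad n_iF^i=0\ \text{ on }\p D,
$$
where $n$ is the normal to $\p D$. Take smooth Cauchy data at $r=1$ which have their graph in $\mathcal U$ and satisfy the compatibility conditions of all orders. Then there is a unique maximal smooth solution on $[1,r_*)\times\bar D$, $r_*>1$, with the graph of $\p\Phi$ in $\mathcal U$. If $r_*<\infty$, then either this graph is not relatively compact in $\mathcal U$, or $\int_1^{r_*}\|\p^2\Phi\|_{L^\infty(D)}\,dr=\infty$.}
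\end{quote}
Koch states the result in $H^{s+1}$ for each integer $s\ge3$. The smooth version follows because the characterization of $r_*$ does not involve $s$.

\head{Lemma 3.1.} {\it For small $\ve$, this theorem applies to (1.1)--(1.4) with $\mathcal U=\{|v|<c<u\}$. The maximal solution $\Phi$ is axially symmetric.}

\head{Proof.} Put $J=\rho\sqrt{\det g}$. Then (1.1) and (1.3) have the required form with $F^0=Jr^2\p_r\Phi$ and $F^i=Jg^{ij}\p_j\Phi$. By (3.1),
$$
A^{00}=Jr^2\Big(1-\frac{u^2}{c^2}\Big),\qquad A^{0i}=A^{i0}=-\frac{Jruv^i}{c^2},\qquad A^{ij}=J\Big(g^{ij}-\frac{v^iv^j}{c^2}\Big),
$$
and these have the required signs on $\mathcal U$. For small $\ve$ the data lie in $\mathcal U$. Near $\p D$ they coincide with the data of the exact solution $\hat\Phi$, so all compatibility conditions hold. Axial symmetry follows from uniqueness. \done

In the variable $t$, equation (1.1) reads $\p_t(\rho u)+2\rho u+\dv(\rho v)=0$, and the definitions of $u$ and $v$ give
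\begin{equation*}
\p_tv=\na u-v.\tag{3.2}
\end{equation*}
Multiplying the former equation by $c^2/\rho$ and using (3.1) and (3.2), we obtain
\begin{equation*}
(u^2-c^2)\p_tu=c^2\dv v-\tfrac12v\cdot\na|v|^2-2u\,v\cdot\na u+(2c^2+|v|^2)u.\tag{3.3}
\end{equation*}

Define $W=(z,w_1,w_2)$ by (1.6). Then $c^2=a^2k$ and $u^2-c^2=\sigma$, where
\begin{equation*}
u=\hat U+a^2z,\qquad k=\hat k-\beta\big(\hat Uz+\tfrac12a^2z^2+\tfrac12|w|^2\big),\qquad \sigma=u^2-a^2k.\tag{3.4}
\end{equation*}
We regard these as smooth functions of independent variables $(y,a,W)\in\bar D\times[0,1]\times\mathbb R^3$. By Lemma 2.1 they are positive at $W=0$. By compactness there is $\dl_0>0$ such that
\begin{equation*}
u>0,\quad \sigma>0,\quad k>|w|^2\qquad\text{on}\quad K=\bar D\times[0,1]\times\{|W|\le\dl_0\}.\tag{3.5}
\end{equation*}

\head{Lemma 3.2.} {\it As long as $|W|\le\dl_0$,
\begin{equation*}
\left\{
\begin{aligned}
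\p_tz&=a\big(G^{ij}\p_iw_j+b^i\p_iz+R\big)+\frac{\la}{\sqrt2}|w|^2,\\
\p_tw_j&=a\,\p_jz-\la w_j.
\end{aligned}
\right.\tag{3.6}
\end{equation*}
Here $G^{ij}$, $b^i$ and $R$ are smooth functions of $(y,a,W)\in K$. The matrix $G$ is symmetric and positive definite, $b=0$ when $w=0$, and $R=0$ when $W=0$.}

\head{Proof.} Since $\p_ta=-\beta a$, the second equation is (3.2). For the first, solve (3.3) for $\p_tu$, subtract the same equation for $\hat\Phi$, and divide by $a^2$. The result is
\begin{gather*}
\p_tz=\frac a\sigma\Big(k\dv w-\tfrac12w\cdot\na|w|^2-2u\,w\cdot\na z\Big)+f,\\
f(y,a,W)=2\beta z+\frac{(2k+|w|^2)u}{\sigma}-\frac{2\hat k\hat U}{\hat U^2-a^2\hat k}.
\end{gather*}
We therefore take
$$
G^{ij}=\frac{kg^{ij}-w^iw^j}{\sigma},\qquad b^i=-\frac{2uw^i}{\sigma},
$$
and $G$ is positive definite by (3.5). The terms in which a derivative falls on the metric vanish at $w=0$ and are put into $R$.

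The function $f$ is smooth on $K$ and vanishes at $W=0$. At $a=0$ we have $u=\hat U=\sqrt2$ and $\sigma=2$, so (3.4) gives
$$
f(y,0,W)=2\beta z+\frac{-2\sqrt2\,\beta z-\beta|w|^2+|w|^2}{\sqrt2}=\frac{\la}{\sqrt2}|w|^2.
$$
Thus $f=\frac{\la}{\sqrt2}|w|^2+a\int_0^1(\p_af)(y,sa,W)\,ds$. The integral is smooth on $K$ and vanishes at $W=0$, and we put it into $R$ too. \done

The next lemma is the only place where axial symmetry is needed.

\head{Lemma 3.3.} {\it On $\p D$ we have $w=0$, $\na z=0$ and $\na\Delta z=0$.}

\head{Proof.} By (1.3) and axial symmetry, $\na\Phi=0$ on $\Sigma$. Since $\p_r$ is tangent to $\Sigma$, it follows that $v=\na u=\na\p_tu=0$ there. Each of $|v|^2$, $v\cdot\na u$ and $v\cdot\na|v|^2$ is then a product of two vectors vanishing on $\Sigma$, so its gradient vanishes on $\Sigma$. By (3.1), so does $\na c^2$. Applying $\na$ to (3.3) therefore leaves only $c^2\na\dv v=0$ on $\Sigma$. Hence $\na\Delta\Phi=0$ on $\Sigma$, and differentiation in $r$ gives $\na\Delta u=0$. As $a$ and $\hat U$ do not depend on $y$, the lemma follows. \done

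\sect{\S 4. A uniform energy estimate}

{\bf Theorem 4.1.} {\it There are $\dl>0$ and $C_1\ge1$, depending only on $q_0$, $\g$ and $\vp_0$, with the following property. If $0\le T<\log r_*$ and $\|W(t)\|_3\le\dl$ on $[0,T]$, then $|W|\le\dl_0$ and}
$$
\|W(t)\|_3\le C_1\|W(0)\|_3\qquad\text{for }0\le t\le T.
$$

{\bf Proof.} Take $\dl\le1$ so small that $\|W\|_3\le\dl$ implies $|W|\le\dl_0$. The positive constants $C$ and $\kappa$ below do not depend on $\dl$, $T$ or the data.

When the chain rule is applied at most three times to a smooth function of $(y,a,W(t,y))$, each term contains at most one derivative of $W$ of order greater than one. Since $\|W\|_{C^1(\bar D)}\le C\dl$ and $R(y,a,0)=0$, this gives
\begin{equation*}
\|G\|_3+\|b\|_3\le C,\qquad \|R\|_3\le C\|W\|_3.\tag{4.1}
\end{equation*}
By (3.6) we have $|\p_tW|\le C(a+\la\dl)$. Together with $\p_ta=-\beta a$, this gives
\begin{equation*}
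|\p_tG|\le C(a+\la\dl).\tag{4.2}
\end{equation*}

For $L\in\{1,\p_1\Delta,\p_2\Delta\}$ write $\tilde z=Lz$ and $\tilde w_j=Lw_j$, and set
$$
E(t)=\sum_L\int_D\big(\tilde z^2+G^{ij}\tilde w_i\tilde w_j\big)\,dy.
$$
By Lemma 3.3, $z$ satisfies the Neumann condition and each $w_j$ the Dirichlet condition. So (2.2) yields
\begin{equation*}
C^{-1}\|W\|_3^2\le E\le C\|W\|_3^2,\qquad \sum_L\int_DG^{ij}\tilde w_i\tilde w_j\,dy\ge\kappa\|w\|_3^2.\tag{4.3}
\end{equation*}

Applying $L$ to (3.6), we get
\begin{align*}
\p_t\tilde z&=a\big(G^{ij}\p_i\tilde w_j+b^i\p_i\tilde z+R_0\big)+\frac{\la}{\sqrt2}L|w|^2,\\
\p_t\tilde w_j&=a\big(\p_j\tilde z+R_j\big)-\la\tilde w_j,
\end{align*}
where $R_0=[L,G^{ij}\p_i]w_j+[L,b^i\p_i]z+LR$ and $R_j=[L,\p_j]z$. By (2.1) and (4.1), the $L^2$ norms of $R_0,R_1,R_2$ are at most $C\|W\|_3$. Multiply the two equations by $\tilde z$ and $G^{ij}\tilde w_i$ respectively, add, and integrate. Since $G$ is symmetric,
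\begin{align*}
\frac12E'={}&a\sum_L\int_D\Big(G^{ij}\p_i(\tilde z\tilde w_j)+\frac12b^i\p_i(\tilde z^2)+\tilde zR_0+G^{ij}\tilde w_iR_j\Big)dy\\
&+\sum_L\int_D\Big(\frac{\la}{\sqrt2}\tilde z\,L|w|^2+\frac12(\p_tG^{ij})\tilde w_i\tilde w_j-\la G^{ij}\tilde w_i\tilde w_j\Big)dy.\tag{4.4}
\end{align*}

Integrate the first two terms by parts. No boundary term arises, by Lemma 3.3: on $\p D$ we have $b=0$, while $\tilde w_j=0$ if $L=1$, and $\tilde z=0$ if $L=\p_1\Delta$ or $\p_2\Delta$. As $\p_iG^{ij}$ and $\p_ib^i$ are bounded by (4.1), the first line of (4.4) is at most $CaE$.

In the second line, (2.1) gives $\|\tilde z\|_0\,\big\|L|w|^2\big\|_0\le C\dl\|w\|_3^2$. The other two terms are estimated by (4.2) and (4.3). Altogether,
$$
\frac12E'\le CaE+\la(C\dl-\kappa)\|w\|_3^2.
$$
Now fix $\dl\le\kappa/C$. Since $\la\ge0$, we obtain $E'\le2Ce^{-\beta t}E$, and hence $E(t)\le e^{2C/\beta}E(0)$. By (4.3), this proves the theorem. \done

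\sect{\S 5. Proof of Theorem 1.1}

By (1.4), $W(0)=\ve(\Phi_1,\p_1\Phi_0,\p_2\Phi_0)$. Choose $\ve_0$ so that, for $\ve<\ve_0$, Lemma 3.1 applies and $C_1\|W(0)\|_3\le\dl/2$. By Theorem 4.1, the continuous function $\|W(t)\|_3$ can never reach $\dl$. Therefore $|W|\le\dl_0$ and
\begin{equation*}
\|W(t)\|_3\le C_1\|W(0)\|_3\le C\ve\qquad\text{for }0\le t<\log r_*.\tag{5.1}
\end{equation*}

Suppose that $r_*<\infty$. We have
$$
\p_r\Phi=\hat U+a^2z,\qquad \p_j\Phi=raw_j,
$$
and $(y,a,W)$ stays in the compact set $K\cap\{a\ge r_*^{-\beta}\}$. On this set $|v|<c<u$ by (3.5), so the graph of $\p\Phi$ is relatively compact in $\mathcal U$. Moreover, $W$, $\p_jW$ and $\p_tW$ are bounded by (5.1) and (3.6), so $\p^2\Phi$ is bounded. This excludes both alternatives in Koch's theorem. Hence $r_*=\infty$, $\Phi\in C^\infty(\Omega)$, and $\p_r\Phi>c$ throughout $\Omega$.

Next, $\g(r^2\rho)^\beta=c^2/a^2=k$, and $k$ lies between two positive constants on $K$. This proves (1.5).

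Finally, apply the divergence theorem to $\rho\na_x\Phi$ between a cross section $\Gamma$ and a sphere lying beyond it. By (1.1) and (1.3), the two fluxes agree. The entrance is itself a cross section, with flux $m_\ve$, so the flux through $\Gamma$ is $m_\ve$. \done

\head{Remark 5.1.} {\it Estimate (5.1) also expresses the stability of the radial flow. With (1.6) and (2.1) it gives}
$$
|\p_r(\Phi-\hat\Phi)|+|\p_r\p_\vp\Phi|\le C\ve r^{-2(\g-1)},\qquad r^{-1}|\p_\vp\Phi|\le C\ve r^{-(\g-1)}.
$$

\begin{thebibliography}{99}
\small

\bibitem{AA} H. Abels, T. Ameismeier, {\it Large times existence for thin vibrating rods}, arXiv:2109.11618.

\bibitem{BOO} F. Beyer, T. A. Oliynyk, J. A. Olvera-Santamar\'ia, {\it The Fuchsian approach to global existence for hyperbolic equations}, arXiv:1907.04071.

\bibitem{Gr} M. Grassin, {\it Global smooth solutions to Euler equations for a perfect gas}, Indiana Univ. Math. J. 47 (1998), 1397--1432.

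\bibitem{HJ} M. Had\v zi\'c, J. Jang, {\it Expanding large global solutions of the equations of compressible fluid mechanics}, Invent. Math. 214 (2018), 1205--1266.

\bibitem{Ko} H. Koch, {\it Mixed problems for fully nonlinear hyperbolic equations}, Math. Z. 214 (1993), 9--42.

\bibitem{La} G. Lai, {\it Global nonisentropic rotational supersonic flows in a semi-infinite divergent duct}, SIAM J. Math. Anal. 52 (2020), 5121--5154.

\bibitem{Ol} T. A. Oliynyk, {\it Future stability of the FLRW fluid solutions in the presence of a positive cosmological constant}, Comm. Math. Phys. 346 (2016), 293--312.

\bibitem{QWZ} L. Qian, C. Wang, Z. Zhang, {\it Continuous sonic-supersonic flows in two-dimensional infinitely long divergent nozzles}, arXiv:2609.23415.

\bibitem{Se} D. Serre, {\it Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible}, Ann. Inst. Fourier 47 (1997), 139--153.

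\bibitem{Ta} M. E. Taylor, {\it Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, New York, 2011.

\bibitem{WX} C. Wang, Z. Xin, {\it Global smooth supersonic flows in infinite expanding nozzles}, arXiv:1410.3937.

\bibitem{XY} G. Xu, H. Yin, {\it On global multidimensional supersonic flows with vacuum states at infinity}, Arch. Ration. Mech. Anal. 218 (2015), 1189--1238. Numbering refers to arXiv:1407.7383.

\bibitem{XY2} G. Xu, H. Yin, {\it The global existence and large time behavior of smooth compressible fluid in an infinitely expanding ball, I: 3D Euler equations}, arXiv:1706.01183.

\end{thebibliography}

\end{document}
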